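\documentclass[oneside, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}
\title[High moments in short intervals]{High moments of random multiplicative functions in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an asymptotic formula for the $2q$th moment of a Steinhaus random multiplicative function summed over $(x,x+H]$, valid for every real $q>1$ and every $H\leqs x$ tending to infinity. It shows that the moment is Gaussian if and only if $H=o(x/(\log x)^{q-1})$. For integer $q$ this proves a prediction of Pandey--Wang--Xu, who obtained the exponent $2q^2+2$ in place of $q-1$. We also determine the order of magnitude of the moments in the Rademacher case, where the critical exponent turns out to be $\max(q-1,2q-3)$.
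\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the high moments of a random multiplicative function summed over a short interval. In the Steinhaus model the values $f(p)$ at primes are independent and uniform on the unit circle, and $f$ is completely multiplicative. In the Rademacher model they are independent uniform signs, and $f$ is multiplicative and supported on the squarefree integers. We write
\[
S_f(x)=\sum_{n\leqs x}f(n),\qquad S_f(x,H)=\sum_{x<n\leqs x+H}f(n).
\]

The moments of the complete sum are far from Gaussian. For Steinhaus $f$ and fixed $k\in\mathbb N$, Harper--Nikeghbali--Radziwi\l\l\ \cite{HNR} and Heap--Lindqvist \cite{HL} showed that
\begin{equation}\label{integer}
\EE|S_f(x)|^{2k}\sim C_k\,x^k(\log x)^{(k-1)^2}
\end{equation}
with an explicit $C_k>0$, and for fixed real $q\geqs1$ Harper \cite{Ha} proved that
\begin{equation}\label{harper}
\EE|S_f(x)|^{2q}\asymp x^q(\log x)^{(q-1)^2}.
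\end{equation}

Short sums, on the other hand, obey a central limit theorem. This was discovered by Chatterjee--Soundararajan \cite{CS}, and the range of $H$ was widened by Soundararajan--Xu \cite{SX}, Harper--Soundararajan--Xu \cite{HSX} and Zhu--Zhang \cite{ZZ}. From \cite[Theorem 1.1]{HSX} and \cite[Corollary 1.2]{ZZ} we know that if $H\to\infty$ and $H\ll x/(\log x)^\epsilon$ for some $\epsilon>0$, then
\begin{equation}\label{clt}
\frac{S_f(x,H)}{\sqrt H}\to_d
\begin{cases}
\mc N_{\mathbb C}(0,1)&\text{(Steinhaus)},\\
\mc N(0,6/\pi^2)&\text{(Rademacher, $H\geqs x^{1/4}$)}.
\end{cases}
\end{equation}

Since high moments are sensitive to rare events, \eqref{clt} does not tell us where they pass from one behaviour to the other. This question was taken up by Pandey--Wang--Xu \cite[Theorem 1.3]{PWX}, who proved for Steinhaus $f$, fixed $k\in\mathbb N$ and $1\leqs H\leqs x$ that
\begin{equation}\label{pwx}
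\EE\bigg|\frac{S_f(x,H)}{\sqrt H}\bigg|^{2k}=k!+O\bigg(\frac1H+\sqrt{\frac Hx}+\frac{H(\log x)^{2k^2+2}}{x}\bigg).
\end{equation}
Thus the $2k$th moment is Gaussian for $H=o(x/(\log x)^{2k^2+2})$. The range $H\leqs x\exp(-C(k)\log x/\log\log x)$ is implicit in earlier work of Bourgain--Garaev--Konyagin--Shparlinski \cite{BGKS}. Guided by a circle method heuristic, Pandey--Wang--Xu predicted that the correct exponent is $k-1$ rather than $2k^2+2$; see the remark following their theorem. That the exponent $1$ is admissible for $k=2$ goes back to \cite{CS}. We prove their prediction as part of a formula for all real moments above the second.

\begin{thm}\label{main thm}
Let $f$ be a Steinhaus random multiplicative function and let $q>1$ be fixed. As $H\to\infty$ with $H\leqs x$,
\[
\EE|S_f(x,H)|^{2q}\sim\Gamma(q+1)H^q+\kappa_q(H/x)\,\EE|S_f(x)|^{2q},
\]
where
\[
\kappa_q(h)=\int_\RR\bigg|\frac{(1+h)^{1/2+it}-1}{1/2+it}\bigg|^{2q}dt\bigg/\int_\RR\frac{dt}{|1/2+it|^{2q}}.
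\]
\end{thm}

Inserting \eqref{harper} gives the order of magnitude for every $H$, and inserting \eqref{integer} gives a fully explicit formula for the even moments.

\begin{cor}\label{threshold cor}
Under the hypotheses of Theorem \ref{main thm} we have
\begin{equation}\label{order}
\EE|S_f(x,H)|^{2q}\asymp H^q\Big(1+\Big(\frac{H(\log x)^{q-1}}{x}\Big)^{q-1}\Big),
\end{equation}
and $\EE|S_f(x,H)|^{2q}\sim\Gamma(q+1)H^q$ if and only if $H=o(x/(\log x)^{q-1})$. If $k\geqs2$ is a fixed integer, $H\to\infty$ and $H=o(x)$, then the number of solutions of $m_1\cdots m_k=n_1\cdots n_k$ in integers from $(x,x+H]$ is
\[
\sim k!\,H^k+\gamma_kC_k\frac{H^{2k-1}}{x^{k-1}}(\log x)^{(k-1)^2},\qquad
\gamma_k=\frac{2\int_\RR(\sin u/u)^{2k}du}{\int_\RR(1/4+t^2)^{-k}dt}.
\]
\end{cor}

\begin{rem}
For $k=2$ we have $\gamma_2=1/3$ and $C_2=12/\pi^2$. When $H\sim\lambda x/(\log x)^{k-1}$ the normalised $2k$th moment tends to $k!+\gamma_kC_k\lambda^{k-1}$, even though the normalised sum tends in distribution to a standard Gaussian.
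\end{rem}

In the Rademacher case the fourth moment is Gaussian for $x^{1/4}\leqs H=o(x/\log x)$ by \cite{CS}. For higher even moments, the work of Munsch--Shparlinski--Sun--Xiao \cite{MSSX} on square products gives $\EE|S_f(x,H)|^{2k}\ll H^k(\log H)^{k(2k-1)}$. We find the true order and the exact threshold, which departs from the Steinhaus one at $q=2$.

\begin{thm}\label{rad thm}
Let $f$ be a Rademacher random multiplicative function and let $q>1$ be fixed. For large $x$ and $x^{1/4}\leqs H\leqs x/(\log\log x)^2$ we have
\[
\EE|S_f(x,H)|^{2q}\asymp H^q\Big(1+\Big(\frac{H(\log x)^{q-1}}{x}\Big)^{q-1}+\Big(\frac{H(\log x)^{2q-3}}{x}\Big)^{q}\Big).
\]
In this range, $H^{-q}\EE|S_f(x,H)|^{2q}$ tends to the $2q$th absolute moment of $\mc N(0,6/\pi^2)$ if and only if $H=o(x/(\log x)^{\max(q-1,2q-3)})$.
\end{thm}

The shape of Theorem \ref{main thm} has a simple explanation. By Perron's formula, $S_f(x,H)$ is an integral of a random Euler product over a segment of the critical line of length about $x/H$. The bulk of the segment produces the Gaussian term. The second term comes from the rare event that the Euler product has one very high peak, which is also the mechanism Harper identified behind \eqref{harper}. A peak looks the same wherever it occurs, so the short and complete sums differ only in the kernel which weights its position. This accounts for $\kappa_q$.

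The main tool in making this rigorous is Proposition \ref{weighted prop}. It bounds the moments of a Perron integral by those of a mean square of the Euler product, and it remains valid after a large class of changes of measure. This allows us to cut the integral at the random position of the peak. Its proof combines the use of $\log=1*\Lambda$ from the proof of Hal\'asz's theorem, as in Granville--Harper--Soundararajan \cite{GHS}, with the device of altering one variable at a time from Stein's method \cite{Ch,CS}. Hypercontractivity then disposes of the truncation errors for all real $q$.

\section{Proof of Corollary \ref{threshold cor}}

Assume Theorem \ref{main thm}. The substitution $t=u/h$ turns the numerator of $\kappa_q(h)$ into
\[
h^{2q-1}\int_\RR\bigg|\frac{(1+h)^{1/2+iu/h}-1}{h/2+iu}\bigg|^{2q}du.
\]
For $0<h\leqs1$ the integrand is $\ll(1+|u|)^{-2q}$, and it is $\gg1$ on $[-1,1]$. As $h\to0$ it tends to $|\sin(u/2)/(u/2)|^{2q}$. Hence $\kappa_q(h)\asymp h^{2q-1}$, and $\kappa_k(h)\sim\gamma_kh^{2k-1}$ as $h\to0$. By \eqref{harper}, the ratio of the second term in Theorem \ref{main thm} to the first is $\asymp(H(\log x)^{q-1}/x)^{q-1}$, which gives \eqref{order} and the criterion. The last assertion follows from \eqref{integer}, since by orthogonality the number of solutions equals $\EE|S_f(x,H)|^{2k}$.

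\section{Euler product bounds}

From now on $q>1$ is fixed, $x$ is large, and
\[
L=\log x,\qquad T=x/H.
\]
We write $\|X\|_r=(\EE|X|^r)^{1/r}$, and implied constants may depend on the fixed exponents. For $y\geqs2$ let
\[
F_y(t)=\prod_{p\leqs y}\Big(1-\frac{f(p)}{p^{1/2+it}}\Big)^{-1}\qquad\text{or}\qquad F_y(t)=\prod_{p\leqs y}\Big(1+\frac{f(p)}{p^{1/2+it}}\Big)
\]
in the Steinhaus and Rademacher cases respectively, and put $F=F_{2x}$. This section estimates the moments of the random measure
\[
d\nu(t)=L^{-1}|F(t)|^2dt.
\]

\subsection{Correlations}
These are governed by $Z_y(t)=\exp(\sum_{p\leqs y}\cos(t\log p)/p)$. We put $Z=Z_{2x}$.

\begin{lem}\label{Z lem}
Uniformly for $y\geqs2$ and bounded $t$ we have $Z_y(t)\asymp\min(\log y,1/|t|)$. For fixed $r\in\RR$ and $\eta>0$, uniformly for $y\geqs2$ and $U\geqs1$,
\[
\int_{\eta\leqs|t|\leqs U}Z_y(t)^rdt\ll U.
\]
\end{lem}
\begin{proof}
For $2\leqs w\leqs y$, the prime number theorem and partial summation give
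\[
\sum_{w<p\leqs y}\frac{\cos(t\log p)}p\ll\frac1{|t|\log w}+(1+|t|)e^{-c\sqrt{\log w}}.
\]
Together with Mertens' estimates for $p\leqs e^{1/|t|}$, this proves the first claim.

For the second it is now enough to integrate over $[U,2U]$ with $U$ large. By the last display we may assume that $y\leqs\exp((\log U)^3)$, so that $Z_y(t)^r\ll w:=(\log U)^{3|r|+1}$. The mean value theorem for Dirichlet polynomials gives
\[
\int_U^{2U}\Big|\sum_{w<p\leqs y}p^{-1-it}\Big|^2dt\ll\sum_{w<p\leqs y}\frac{U+p}{p^2}\ll\frac Uw.
\]
Hence the $t$ for which this prime sum exceeds $1$ in modulus contribute $O(U)$. The primes in $(\sqrt{\log U},w]$ have bounded reciprocal sum, so for the other $t$,
\[
Z_y(t)^r\asymp\Big|\prod_{|r|<p\leqs\min(y,\sqrt{\log U})}\Big(1+\frac r{2p^{1+it}}\Big)\Big|^2.
\]
The product is a Dirichlet polynomial of length at most $U$, and by the same theorem its mean square is bounded.
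\end{proof}

The next estimate is a standard computation; the two-point case is in \cite[Section 2]{Ha}.

\begin{lem}\label{corr lem}
For fixed real $a_1,\ldots,a_n$, uniformly for $y\geqs2$ and real $t_1,\ldots,t_n$,
\[
\EE\prod_i|F_y(t_i)|^{2a_i}\asymp\mc R\prod_{i,j}Z_y(t_i-t_j)^{a_ia_j}.
\]
Here $\mc R=1$ in the Steinhaus case, and $\mc R=\prod_{i,j}Z_y(t_i+t_j)^{a_ia_j}\prod_iZ_y(2t_i)^{-a_i}$ in the Rademacher case.
\end{lem}
\begin{proof}
Put $w_p=\sum_ia_ip^{-it_i}$ and $w_p'=\sum_ia_ip^{-2it_i}$. The factor at $p$ is
\[
\exp\Big(\frac{2\Re(f(p)w_p)}{\sqrt p}\pm\frac{\Re(f(p)^2w_p')}p+O(p^{-3/2})\Big),
\]
with the plus sign in the Steinhaus case. The logarithm of its mean is $|w_p|^2/p+O(p^{-3/2})$ in that case, and $(2(\Re w_p)^2-\Re w_p')/p+O(p^{-3/2})$ in the other. Now sum over $p\leqs y$.
\end{proof}

By independence, the corresponding estimate for $F/F_y$ is the quotient of those for $F$ and $F_y$.

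\subsection{Short ranges of integration}
We treat intervals of length at most one by H\"older's inequality, separating the small primes when $q<2$ in the manner of Harper \cite{Ha}.

\begin{lem}\label{unit lem}
Let an interval $J$ be partitioned into intervals $J_i$ of length at most $1$. In the Steinhaus case,
\[
\sum_i\EE\,\nu(J_i)^q\ll|J|\,L^{(q-1)^2}.
\]
In the Rademacher case the same holds for $J=[1,U]$ with $U\geqs2$. It holds with an extra factor $\rho^{q-q^2}$ for $J=[\rho/2,\rho]$ with $1/L\leqs\rho\leqs1$, and for $J=[0,\rho]$ with $\rho\asymp1/L$.
\end{lem}
\begin{proof}
Put $\alpha=q-1$. The sum is at most
\[
\frac1L\int_J\EE\big[|F(t)|^2\nu(J\cap[t-1,t+1])^\alpha\big]dt.
\]
Split $J\cap[t-1,t+1]$ into the sets $\mc A_j(t)$ on which $\ell/2<|u-t|\leqs\ell$, where $\ell=2^j/L<2$ and $j\geqs0$, omitting the lower restriction when $j=0$. By Minkowski's inequality if $\alpha\geqs1$, and by subadditivity if $\alpha<1$, it suffices to show that
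\[
\mc I_j:=\int_J\EE\big[|F(t)|^2\nu(\mc A_j(t))^\alpha\big]dt\ll|J|\,L^{1+\alpha^2}2^{-j\min(\alpha,\alpha^2)}.
\]

Let $f$ be Steinhaus. For $u\in\mc A_j(t)$ we have $Z(t-u)\asymp1/\ell$. If $\alpha\geqs1$, then H\"older's inequality and Lemma \ref{corr lem} give
\[
\mc I_j\ll\frac{\ell^{\alpha-1}}{L^\alpha}\int_J\int_{\mc A_j(t)}\EE\big[|F(t)|^2|F(u)|^{2\alpha}\big]du\,dt\ll|J|\,L^{1+\alpha^2}(L\ell)^{-\alpha}.
\]
If $\alpha<1$, take $y=2e^{1/\ell}$, so that $\log y\asymp Z_y(t-u)\asymp1/\ell$. By H\"older's inequality $\mc I_j$ is at most
\[
\Big(\int_J\EE\big[|F(t)|^2|F_y(t)|^{2\alpha}\big]dt\Big)^{1-\alpha}
\Big(\frac1L\int_J\int_{\mc A_j(t)}\EE\big[|F(t)F(u)|^2|F_y(t)|^{2\alpha-2}\big]du\,dt\Big)^{\alpha}.
\]
The primes up to $y$ contribute $\asymp\ell^{-q^2}$ to each expectation. The larger primes contribute $\asymp L\ell$ to the first and $\asymp(L\ell)^2$ to the second. Hence
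\[
\mc I_j\ll|J|\,L\,\ell^{1+2\alpha-q^2}=|J|\,L^{1+\alpha^2}(L\ell)^{-\alpha^2},
\]
as required.

In the Rademacher case each expectation acquires an extra factor. It is a product of fixed powers of $Z$ and $Z_y$ evaluated at $2t$, $2u$ and $t+u$. For $J=[1,U]$ we integrate over $t$ with $u-t$ fixed, and the extra factor has bounded mean by H\"older's inequality and Lemma \ref{Z lem}. For the remaining intervals $\mc A_j(t)$ is empty unless $\ell\ll\rho$, and then all these values of $Z$ and $Z_y$ are $\asymp1/\rho$. The exponents $a_i$ at the primes up to $y$ (at all primes, if $\alpha\geqs1$) sum to $q$, so the extra factor is $\asymp\rho^{q-q^2}$.
\end{proof}

\subsection{Long ranges of integration}
Define
\[
\Delta_q(U)=U+\big(UL^{(q-1)^2}\big)^{1/q}.
\]
If $1\leqs a\leqs q$ and $\theta=(a-1)/(q-1)$, then $U^{1-\theta}(UL^{(q-1)^2})^\theta\leqs\Delta_q(U)^a$. In other words,
\begin{equation}\label{convex}
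UL^{(a-1)^2}\leqs\Delta_q(U)^aL^{-(a-1)(q-a)}.
\end{equation}

\begin{prop}\label{mass prop}
Let $k=\lfloor q\rfloor+1$. In the Steinhaus case, for $U\geqs1$ we have $\nu([-U,U])\leqs X_1+X_2$ with
\[
\|X_1\|_k\ll U,\qquad\|X_2\|_q\ll\big(UL^{(q-1)^2}\big)^{1/q}.
\]
In particular $\|\nu([-U,U])\|_q\ll\Delta_q(U)$. In the Rademacher case the same holds for $U\geqs(\log L)^2$, with $L^{2q-3}$ added to the last two bounds.
\end{prop}
\begin{proof}
We use a simple form of the broad--narrow dichotomy of Bourgain--Guth \cite{BG}. We may take $U$ to be an integer. Let $J=[-U,U]$ in the Steinhaus case and $J=[1,U]$ in the Rademacher case, cut $J$ into unit intervals $J_i$, and put
\[
Q=\nu^{\otimes k}\{(t_1,\ldots,t_k)\in J^k:|t_i-t_j|\geqs1\text{ for }i\neq j\}.
\]
If $\max_i\nu(J_i)\leqs\nu(J)/6k$, then a subinterval of $J$ of length at most $2$ has mass at most $\nu(J)/2k$. Choosing the $t_i$ one after another then gives $Q\geqs(\nu(J)/2)^k$. So in any event
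\[
\nu(J)\leqs2Q^{1/k}+6k\max_i\nu(J_i).
\]
Lemmas \ref{Z lem} and \ref{corr lem} and H\"older's inequality give $\EE Q\ll U^k$, and Lemma \ref{unit lem} bounds the maximum. This settles the Steinhaus case.

In the Rademacher case $\nu$ is symmetric, so only $[0,1]$ remains. By Lemma \ref{unit lem},
\[
\|\nu([0,1])\|_q\ll L^{(q-1)^2/q}\sum_{\rho=2^{-i}\geqs1/2L}\rho^{(1+q-q^2)/q},
\]
where $i\geqs0$. This is $\ll L^{2q-3}$ if $q^2-q>1$. Otherwise $q<2$ and the sum over $\rho$ is $\ll\log L\leqs U^{1/q}$.
\end{proof}

The following lemma expresses the fact that two separate peaks are much rarer than one. What matters is that its exponent $2m$ is strictly larger than $q$.

\begin{lem}\label{two peak lem}
Let $f$ be Steinhaus, $m=\lfloor q\rfloor$, $U\geqs1$ and $0<\delta\leqs1$. Define $B\geqs0$ by
\[
B^2=(\nu\otimes\nu)\{(t,u)\in[-U,U]^2:|t-u|>\delta\}.
\]
Then $\|B\|_{2m}\ll_\delta\Delta_q(U)$.
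\end{lem}
\begin{proof}
By Lemma \ref{corr lem}, $\EE B^{2m}$ is bounded by a constant times the integral of $\prod_{i<j}Z(t_i-t_j)^2$ over those $t_1,\ldots,t_{2m}\in[-U,U]$ with $|t_{2i-1}-t_{2i}|>\delta$ for all $i$. Join two points if their distance is less than $\eta=\delta/2m$. A connected component has diameter less than $\delta$, and so contains at most $m$ points.

Fix the components, of sizes $n_1,\ldots,n_s$ say, and a spanning tree in each. As variables take one point from each component and the differences along the edges of the trees. We integrate first over the $s$ chosen points. Only the factors linking different components depend on them, and their arguments are at least $\eta$ in modulus. By H\"older's inequality and Lemma \ref{Z lem} this integral is $O_\delta(U^s)$. In a component of size $n$, each of the $n-1$ tree edges then contributes $\int_{-\eta}^\eta Z(t)^2dt\ll L$, and every other pair contributes $O(L^2)$. The product of these is $O(L^{(n-1)^2})$. By \eqref{convex} the total is $\ll_\delta\prod_{i\leqs s}UL^{(n_i-1)^2}\leqs\Delta_q(U)^{2m}$.
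\end{proof}

\section{Moment bounds}

We now pass from the Euler product to the sums. Everything in this section applies to both models.

\subsection{A weighted inequality}
Put $U_0=\exp((\log L)^2)$. For a Lipschitz function $\phi$ supported in $[-2U_0,2U_0]$ let
\[
I_\phi=\frac1{2\pi}\int_\RR F(t)\phi(t)x^{it}dt,\qquad
Y_\phi=\int_\RR|\phi|^2d\nu+\frac1L\int_\RR|\phi'|\,dt\int_\RR|\phi'|\,d\nu.
\]
Through the Euler product these are functions of the variables $(f(p))_{p\leqs2x}$, and they make sense when the variables range over the closed unit disc. Call a positive continuous function $W$ of these variables \emph{$C$-tame} if, for each $p$, altering $f(p)$ alone changes $\log W$ by at most $C/\sqrt p$. Then $|F(t)|^2$ is $6$-tame, and so is any integral of it against a non-zero finite positive measure. Products and fixed real powers of tame functions are tame, with a constant depending only on the original constants and the exponents.

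\begin{prop}\label{weighted prop}
Let $r,C>0$ be fixed. For large $x$, uniformly for $\phi$ as above and $C$-tame $W$,
\[
\EE\big[|I_\phi|^{2r}W\big]\ll\EE\big[Y_\phi^rW\big].
\]
\end{prop}

We need the mean value estimate \cite[Lemma 2.6]{GHS}, which gives, for $U\geqs1$ and any complex $a_p$,
\begin{equation}\label{ghs}
\int_{-U}^U\bigg|\sum_{U^2<p\leqs2x}\frac{a_p\log p}{p^{1/2+it}}\bigg|^2dt\ll\sum_{U^2<p\leqs2x}|a_p|^2\log p.
\end{equation}

\begin{proof}[Proof of Proposition \ref{weighted prop}]
We may assume that $\phi\not\equiv0$, so that $Y=Y_\phi$ is tame. For an integer $k\geqs\max(r,2)$, H\"older's inequality gives
\[
\EE\big[|I_\phi|^{2r}W\big]\leqs\EE\big[|I_\phi|^{2k}Y^{r-k}W\big]^{r/k}\,\EE\big[Y^rW\big]^{1-r/k}.
\]
As $Y^{r-k}W$ is tame, it suffices to treat integers $r=k\geqs2$. Write $\|X\|=\EE[|X|^{2k}W]^{1/2k}$ and scale $W$ so that $\|\sqrt Y\|=1$. For real $v$ put
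\[
I(v)=\frac1{2\pi}\int_\RR F(t)\phi(t)e^{itv}dt,\qquad\beta=\sup_ve^{-|v-L|/\sqrt L}\|I(v)\|.
\]
Since $I_\phi=I(L)$, it is enough to prove that $\beta\ll1$. By Cauchy--Schwarz $\|I(v)\|\leqs\sqrt{U_0L}$. Hence $\beta$ is finite, and the $v<L/2$ contribute at most $1$ to the supremum.

Fix $v\geqs L/2$ and write $I=I(v)$. Expanding the Euler product gives an absolutely convergent series $I=\sum_nc_nf(n)$. Let $D_p=\sum_nv_p(n)c_nf(n)$, where $v_p$ is the $p$-adic valuation. Integration by parts and Cauchy--Schwarz give
\begin{equation}\label{parts}
vI=\sum_{p\leqs2x}D_p\log p+\frac i{2\pi}\int_\RR F(t)\phi'(t)e^{itv}dt=\sum_{p\leqs2x}D_p\log p+O(L\sqrt Y).
\end{equation}
Taking the logarithmic derivative of the Euler factor at $p$, we find
\[
D_p=\sum_{j\geqs1}(\pm1)^{j-1}\frac{f(p)^j}{p^{j/2}}I(v-j\log p),\qquad
|D_p|\leqs b_p:=\sum_{j\geqs1}\frac{|I(v-j\log p)|}{p^{j/2}},
\]
with the plus sign in the Steinhaus case. Replacing $f(p)$ by $0$ subtracts from $I$ the first term of this series in the Steinhaus case, and all of $D_p$ in the Rademacher case. Either way $I$ changes by at most $b_p$.

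Let $\Phi=|I|^{2k-2}\overline IW$, and let $\Phi_p$ be its value when $f(p)$ is replaced by $0$. Since $W$ is tame,
\[
|\Phi-\Phi_p|\ll W\big(|I|^{2k-2}b_p+b_p^{2k-1}+p^{-1/2}|I|^{2k-1}\big).
\]
Averaging over $f(p)$ first shows that $\EE[D_p\Phi_p]=0$. Put $G^2=L^{-1}\sum_{p\leqs2x}b_p^2\log p$, and note that $\sum_{p\leqs2x}p^{-1/2}b_p\log p\ll LG$ by Cauchy--Schwarz. We multiply \eqref{parts} by $\Phi$, take expectations and apply H\"older's inequality, obtaining
\[
\|I\|^{2k}\ll\|I\|^{2k-1}(1+\|G\|)+\|I\|^{2k-2}\|G\|^2+\frac1L\sum_{p\leqs2x}\|b_p\|^{2k}\log p.
\]
Consequently
\begin{equation}\label{recursion}
\|I\|\ll1+\|G\|+\Big(\frac1L\sum_{p\leqs2x}\|b_p\|^{2k}\log p\Big)^{1/2k}.
\end{equation}

Write $\beta_v=\beta e^{|v-L|/\sqrt L}$. By the definition of $\beta$,
\[
\|I(v-j\log p)\|\leqs\beta_vp^{j/\sqrt L}\leqs\beta_vp^{j/10}.
\]
Thus $\|b_p\|\ll\beta_vp^{-2/5}$, and since $k\geqs2$ the last term of \eqref{recursion} is $\ll\beta_vL^{-1/2k}$. To bound $\|G\|^2$ we separate the terms of $b_p$ into three groups. Those with $j\geqs2$ have total norm $\ll\beta_vp^{-4/5}$, so by Minkowski's inequality they contribute $\ll\beta_v^2/L$. Those with $j=1$ and $p\leqs4U_0^2$ have norm $\ll\beta_vp^{-1/2}$, and contribute $\ll\beta_v^2(\log L)^2/L$. For the rest, the dual form of \eqref{ghs} gives the pointwise bound
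\[
\frac1L\sum_{4U_0^2<p\leqs2x}\frac{\log p}p|I(v-\log p)|^2\ll\frac1L\int_\RR|F(t)\phi(t)|^2dt\leqs Y,
\]
so they contribute $O(1)$. Therefore \eqref{recursion} gives $\|I(v)\|\ll1+\beta_vL^{-1/2k}$. Taking the supremum we obtain $\beta\ll1+\beta L^{-1/2k}$, and so $\beta\ll1$.
\end{proof}

\subsection{Truncating Perron's formula}
In both models, for $k\in\mathbb N$ we have the hypercontractive inequality
\begin{equation}\label{hyper}
\Big\|\sum_na_nf(n)\Big\|_{2k}^2\leqs\sum_n|a_n|^2d_{2k}(n),
\end{equation}
where $d_{2k}$ is the $2k$-fold divisor function. See \cite[Probability Result 1]{Ha}, or \cite[Section 5]{AHZ} for a short proof in the Steinhaus case.

Suppose that $1\leqs T\leqs L^A$ for a fixed $A$, and put
\begin{equation}\label{short pair}
\Sigma=\frac T{\sqrt x}S_f(x,H),\qquad g(t)=T\,\frac{(1+1/T)^{1/2+it}-1}{1/2+it}=T\int_0^{\log(1+1/T)}e^{u(1/2+it)}du.
\end{equation}
Thus $\Sigma/\sqrt T=S_f(x,H)/\sqrt H$. In the Steinhaus case we treat the complete sum at the same time, by allowing the alternative choice
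\begin{equation}\label{long pair}
T=1,\qquad\Sigma=S_f(x)/\sqrt x,\qquad g(t)=1/(1/2+it).
\end{equation}
For either choice,
\begin{equation}\label{g bounds}
|g(t)|+T|g'(t)|\ll(1+|t|/T)^{-1},\qquad|g(t)|\gg1\quad\text{for }|t|\leqs T.
\end{equation}
Let $\chi(t)=\min(1,\max(0,2-|t|))$ and $g_K(t)=g(t)\chi(t/KT)$.

\begin{lem}\label{trunc lem}
In the Steinhaus case let $\Delta=\Delta_q(T)$. In the Rademacher case assume that $T\geqs(\log L)^2$ and let $\Delta=\Delta_q(T)+L^{2q-3}$. If $K\geqs1$ and $x$ is large in terms of $K$, then
\[
\|\Sigma\|_{2q}^2\ll\Delta,\qquad\|\Sigma-I_{g_K}\|_{2q}^2\ll\Delta/K,
\]
with implied constants independent of $K$.
\end{lem}
\begin{proof}
Let $x\leqs X\leqs2x$ and $U\geqs U_0$. The truncated Perron formula gives
\[
S_f(X)-\frac1{2\pi}\int_{-U}^UF(t)\frac{X^{1/2+it}}{1/2+it}dt=\sum_{p\mid n\Rightarrow p\leqs2x}e_nf(n),
\]
where $e_n\ll(X/n)^{1/2}\min(1,1/(U|\log(X/n)|))$. Let $k=\lceil q\rceil$. The $n$ with $|\log(X/n)|>U^{-1/2}$ contribute $\ll xU^{-1}L^{2k}$ to $\sum|e_n|^2d_{2k}(n)$. By Cauchy--Schwarz and $\sum_{n\leqs2X}d_{2k}(n)^2\ll xL^{O(1)}$, the others contribute $\ll xU_0^{-1/4}L^{O(1)}$. We apply \eqref{hyper} and average over $U\in[U_0,2U_0]$. Since $U_0$ exceeds every power of $L$, this gives $\|\Sigma-I_{g^*}\|_{2q}=o(1)$, where $g^*(t)=g(t)\chi(t/U_0)$.

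Now apply Proposition \ref{weighted prop} with $W=1$ to $\phi=g^*$ and to $\phi=g^*-g_K$. Proposition \ref{mass prop} gives $\|\nu([-2^jT,2^jT])\|_q\ll2^j\Delta$ for $j\geqs0$. For both choices $\phi'(t)\ll1/(T+|t|)$, so by a dyadic decomposition the second term of $Y_\phi$ has $L^q$ norm $\ll\Delta(\log U_0)^2/L=o(\Delta)$. By \eqref{g bounds} the first term has norm $\ll\sum_j2^{-j}\Delta$, where only $2^j\geqs K$ occurs for the second choice.
\end{proof}

\section{Asymptotics: Proof of Theorem \ref{main thm}}

In this section $f$ is Steinhaus. Let $k=\lfloor q\rfloor+1$ and $A=2k^2+2$. If $T>L^A$, then $S_f(x,H)/\sqrt H$ is bounded in $L^{2k}$ by \eqref{pwx}, so by \eqref{clt} its $2q$th moment tends to $\Gamma(q+1)$. The second term of the theorem is $o(H^q)$ in this range, by \eqref{harper} and the bound $\kappa_q(h)\ll h^{2q-1}$.

We may therefore assume that $T\leqs L^A$. Let $\Sigma$ and $g$ be given by \eqref{short pair} or \eqref{long pair}, and let $\Delta=\Delta_q(T)$. We fix $K\geqs4$ and let $x\to\infty$. Implied constants are independent of $K$ unless indicated, although the rate in an $o$-term may depend on $K$. We split $\Sigma$ into a peak and a remainder, and then evaluate the moment of each.

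\subsection{Separating the peak}
Put $\delta=1/K$, $J=[-4KT,4KT]$ and $M=\nu(J)$. Let $m$ and $B$ be as in Lemma \ref{two peak lem} with $U=4KT$. Then
\begin{equation}\label{MB}
B\leqs M,\qquad\|M\|_q\ll K\Delta,\qquad\|B\|_{2m}\ll_K\Delta.
\end{equation}
Let $\chi_t(u)=\chi((u-t)/\delta)$, which is supported in $N_t=[t-2\delta,t+2\delta]$. For large $x$ we have $Y_{\chi_t}\ll\nu(N_t)$. Let $X$ be the supremum of $\nu(N_t)$ over $|t|\leqs2KT$. For $1<a<q$, Lemma \ref{unit lem} gives $\EE X^a\ll KTL^{(a-1)^2}$. So by \eqref{convex} and H\"older's inequality,
\begin{equation}\label{X small}
\|X\|_a=o(\Delta)\qquad(0<a<q).
\end{equation}

To locate the peak we sample a point in proportion to $\nu$, a device used for stationary Gaussian processes by Dieker--Yakir \cite{DY}. Enlarge the probability space by a random point $\tau\in J$ whose density, given $f$, is
\[
W_t=\frac{|F(t)|^2}{LM}.
\]
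Each $W_t$ is $12$-tame. So for a deterministic family $(\phi_t)_{t\in J}$, Proposition \ref{weighted prop} gives
\begin{equation}\label{random cut}
\EE|I_{\phi_\tau}|^{2r}=\int_J\EE\big[|I_{\phi_t}|^{2r}W_t\big]dt\ll\EE\,Y_{\phi_\tau}^r.
\end{equation}
We decompose $I_{g_K}=P+R+R'$, where
\[
P=g_K(\tau)I_{\chi_\tau},\qquad R=I_{g_K(1-\chi_\tau)},\qquad R'=I_{(g_K-g_K(\tau))\chi_\tau}.
\]

The function defining $R'$ is supported in $J\cap N_\tau$, is $O(\delta)$, and has bounded derivative. The corresponding $Y$ is therefore $\ll\delta^2M$. By \eqref{MB}, \eqref{random cut} and Lemma \ref{trunc lem},
\begin{equation}\label{approx}
\|\Sigma-P-R\|_{2q}^2\ll\Delta/K.
\end{equation}
By \eqref{X small} and \eqref{random cut},
\begin{equation}\label{P small}
\|P\|_{2a}^2\ll\|X\|_a=o(\Delta)\qquad(0<a<q).
\end{equation}

For $R$ we can control a moment higher than the $2q$th. Let $r=1+q-q/2m$, so that $q<r<q+1$ and $(r-1)/q+1/2m=1$. The function defining $R$ vanishes on $[\tau-\delta,\tau+\delta]$, and its $Y$ is
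\[
\ll_K\nu(J\setminus[\tau-\delta,\tau+\delta])+M/L.
\]
Given $f$, the first term is at most $M$ and has mean $B^2/M\leqs B$. Its $r$th moment is thus at most $\EE[M^{r-1}B]\leqs\|M\|_q^{r-1}\|B\|_{2m}$. For the second term, Proposition \ref{mass prop} gives $\|M\|_r\ll_K\Delta_r(T)\leqs L\Delta$, because $(r-1)^2/r\leqs1+(q-1)^2/q$. Hence
\begin{equation}\label{R high}
\|R\|_{2r}^2\ll_K\Delta.
\end{equation}

Since $r>q$, H\"older's inequality with \eqref{P small} and \eqref{R high} shows that
\[
\EE\big[|P|^{2q-1}|R|+|P||R|^{2q-1}\big]=o(\Delta^q).
\]
The expression in brackets bounds $\big||P+R|^{2q}-|P|^{2q}-|R|^{2q}\big|$ up to a constant. Using also \eqref{approx} and $\|\Sigma\|_{2q}^2\ll\Delta$, we conclude that
\begin{equation}\label{split}
\EE|\Sigma|^{2q}=\EE|P|^{2q}+\EE|R|^{2q}+O(K^{-1/2}\Delta^q).
\end{equation}

\subsection{The remainder}
We claim that for large $x$,
\begin{equation}\label{R moment}
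\EE|R|^{2q}=\Gamma(q+1)T^q+O(K^{-1/2}\Delta^q).
\end{equation}
It is enough to prove this, with a uniform constant, along any sequence on which $T/\Delta$ tends to a limit $\sigma^2\in[0,1]$. Let $\mc N$ be a standard complex Gaussian. Then $\Sigma/\sqrt\Delta\to_d\sigma\mc N$. For $\sigma=0$ this holds because $\EE|\Sigma|^2\ll T$. For $\sigma>0$ we have $T\gg L^{q-1}$, and it follows from \eqref{clt}. By \eqref{P small}, $(\Sigma-P)/\sqrt\Delta$ has the same limit. So for fixed $V$, \eqref{approx} gives
\[
\big\|\min(|R|/\sqrt\Delta,V)\big\|_{2q}=\big\|\min(\sigma|\mc N|,V)\big\|_{2q}+O(K^{-1/2})+o(1),
\]
with implied constant independent of $V$. By \eqref{R high}, removing the truncation on the left costs $O_K(V^{1-r/q})$. Letting $x\to\infty$ and then $V\to\infty$ proves \eqref{R moment}, since $\EE|\mc N|^{2q}=\Gamma(q+1)$.

\subsection{The peak}
By the definition of $\tau$,
\[
\EE|P|^{2q}=\int_{|t|\leqs2KT}|g_K(t)|^{2q}\,\EE\big[|I_{\chi_t}|^{2q}W_t\big]dt.
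\]
We replace $W_t$ by the local weight $W_t^*=|F(t)|^2/(L\nu(N_t))$. The difference
\[
W_t^*-W_t=\frac{|F(t)|^2\,\nu(J\setminus N_t)}{L\,\nu(N_t)\,M}
\]
is $24$-tame. By Proposition \ref{weighted prop} the error is therefore
\[
\ll\EE\int_{|t|\leqs2KT}\nu(N_t)^{q-1}\frac{\nu(J\setminus N_t)}M\,d\nu(t)\leqs\EE\big[X^{q-1}B\big]\leqs\|X\|_a^{q-1}\|B\|_{2m},
\]
where $(q-1)/a+1/2m=1$. As $2m>q$ we have $a<q$, so the error is $o(\Delta^q)$ by \eqref{MB} and \eqref{X small}.

The sequence $(f(p)p^{-it})_p$ has the same law as $(f(p))_p$. It follows that
\[
c_K(x):=\EE\big[|I_{\chi_t}|^{2q}W_t^*\big]
\]
does not depend on $t$, and plainly it does not depend on $T$ or $g$. With \eqref{split} and \eqref{R moment} we obtain
\begin{equation}\label{master}
\EE|\Sigma|^{2q}=\Gamma(q+1)T^q+c_K(x)\int_\RR|g_K(t)|^{2q}dt+O(K^{-1/2}\Delta^q).
\end{equation}
By \eqref{g bounds} the integral is $\asymp T$, and it equals $\int_\RR|g|^{2q}+O(T/K)$.

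We first apply \eqref{master} to the complete sum \eqref{long pair}. This shows that $c_K(x)\ll L^{(q-1)^2}$, and then that
\[
c_K(x)\int_\RR\frac{dt}{|1/2+it|^{2q}}=x^{-q}\,\EE|S_f(x)|^{2q}+O\big(K^{-1/2}L^{(q-1)^2}\big).
\]
We insert this into \eqref{master} for the short sum \eqref{short pair} and multiply by $(x/T^2)^q$. The result is
\[
\EE|S_f(x,H)|^{2q}=\Gamma(q+1)H^q+\kappa_q(1/T)\,\EE|S_f(x)|^{2q}+O\big(K^{-1/2}(x\Delta/T^2)^q\big).
\]
By \eqref{harper} the sum of the two main terms is $\asymp(x\Delta/T^2)^q$. Since $K$ is arbitrary, Theorem \ref{main thm} follows.

\section{The Rademacher case: Proof of Theorem \ref{rad thm}}

In this section $f$ is Rademacher, $S=S_f(x,H)$, and
\[
\Theta_r=(L^{r-1}/T)^{r-1}+(L^{2r-3}/T)^r.
\]
For $(\log L)^2\leqs T\leqs L^A$, Lemma \ref{trunc lem} already gives $\EE|S|^{2q}\ll H^q(1+\Theta_q)$. We need a replacement for \eqref{pwx} when $T$ is larger, and a lower bound.

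\begin{lem}\label{short lem}
For each $k\in\mathbb N$ there is an $A$ such that $\EE S^{2k}\ll H^k$ whenever $x^{1/4}\leqs H\leqs x/L^A$.
\end{lem}
\begin{proof}
We use induction on $k$, the case $k=1$ being clear. The moment counts squarefree $n_1,\ldots,n_{2k}\in(x,x+H]$ whose product is a square. The tuples with $n_1=n_j$ for some $j>1$ number $\ll H\,\EE S^{2k-2}\ll H^k$. In any other tuple $n_1\mid n_2\cdots n_{2k}$, so $(n_1,n_j)>x^{1/2k}$ for some $n_j\neq n_1$. These tuples therefore number $\ll\EE[QS^{2k-2}]$, where $Q$ is the sum of $f(m)f(n)$ over distinct $m,n\in(x,x+H]$ with $(m,n)>x^{1/2k}$.

The number of such pairs is at most $\sum_{x^{1/2k}<d\leqs H}(2H/d)^2\ll H^2x^{-1/2k}$. By \cite[Proposition 3.1]{CS}, there are $O(H^3L^2/x)$ quadruples of squarefree integers in the interval which have square product and are not equal in pairs. Hence $\EE Q^2\ll H^2(x^{-1/2k}+L^2/T)$. Shiu's theorem \cite{Sh} gives $\sum_{x<n\leqs x+H}d_j(n)\ll HL^{j-1}$ for fixed $j$, so \eqref{hyper} yields $\EE S^{4k-4}\ll H^{2k-2}L^{O(1)}$. By Cauchy--Schwarz, $\EE[QS^{2k-2}]\ll H^k$ if $A$ is large enough.
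\end{proof}

For the lower bound we condition on the small primes, as in \cite{Ha}.

\begin{lem}\label{lower lem}
Let $(\log L)^2\leqs T\leqs L^A$ with $A$ fixed. Let $\mc F$ be generated by the $f(p)$ with $p\leqs y=x^\epsilon$, where $\epsilon>0$ is fixed and small in terms of $q$. There are random variables $\xi_j\geqs0$ such that
\[
\sum_j\xi_j\ll\EE[S^2/H\mid\mc F]\qquad\text{and}\qquad\EE\sum_j\xi_j^r\asymp\Theta_r\quad\text{for each fixed }r\in(1,q].
\]
\end{lem}
\begin{proof}
Put $V=\EE[S^2/H\mid\mc F]$. For $p>y$ let $a_p$ be the sum of $f(m)$ over $y$-smooth $m$ with $x<mp\leqs x+H$. By orthogonality $HV\geqs\sum_{p>y}a_p^2$. Fix a smooth function $\omega$ supported in $[-\frac12,\frac12]$ with $\omega(0)=1$, and write $\omega(v)=\int_\RR\widehat\omega(u)e^{-iuv}du$. Let
\[
D(t)=\frac T{\sqrt x}\sum_{p>y}\frac{a_p\log p}{\sqrt p}\Big(\frac px\Big)^{it}\omega\Big(\frac{\log(x/p)}L\Big).
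\]
For $0\leqs j\leqs TL$ let $t_j=j/L$, let $D_j$ be the mean of $D$ on $[t_j,t_j+1/L]$, and set $\xi_j=|D_j|^2/(TL^2)$. By Cauchy--Schwarz and \eqref{ghs},
\[
\sum_j\xi_j\leqs\frac1{TL}\int_0^{2T}|D(t)|^2dt\ll\frac Tx\sum_{p>y}a_p^2\leqs V.
\]

To estimate the moments of $D_j$ we expand $a_p$ and sum over $p$ first. Only $p\geqs\sqrt x$ occur. So for $|t|\leqs2T$ the prime number theorem shows that the coefficient of $f(m)$ in $D(t)$ is
\[
\frac T{m^{1/2+it}}\int_0^{\log(1+1/T)}e^{v(1/2+it)}\,\omega\Big(\frac{\log m-v}L\Big)dv+O\Big(\frac{e^{-c\sqrt L}}{\sqrt m}\Big).
\]
By \eqref{hyper} the errors contribute $o(1)$ in $L^{2q}$ norm, uniformly in $t$. Inserting the Fourier integral for $\omega$, we find that $\|D_j-D_j'\|_{2q}=o(1)$, where
\[
D_j'=\int_\RR\psi(u)F_y(t_j+u/L)\,g(t_j+u/L)\,du.
\]
Here $g$ is as in \eqref{short pair}, and $\psi=\widehat\omega*\mathbf 1_{[0,1]}$ is rapidly decreasing with integral $1$.

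Let $\EE_j$ denote expectation under the probability measure with density proportional to $|F_y(t_j)|^{2r}$. Under it the $f(p)$ remain independent, with mean $O(p^{-1/2})$. Put $\theta_p=\min(1,|u|\log p/L)$. The factor at $p$ of $F_y(t_j+u/L)/F_y(t_j)$ is
\[
\rho_p=1+f(p)p^{-1/2-it_j}(p^{-iu/L}-1)+O(\theta_p/p).
\]
So both $\EE_j\rho_p$ and $\EE_j|\rho_p|^{2r}$ are $1+O(\theta_p/p)$. Mertens' estimates give $\sum_{p\leqs y}\theta_p/p\ll\log(1+\epsilon|u|)$, and hence
\[
\EE_j\frac{F_y(t_j+u/L)}{F_y(t_j)}=1+O\big(\epsilon(1+|u|)^C\big),\qquad
\EE_j\bigg|\frac{F_y(t_j+u/L)}{F_y(t_j)}\bigg|^{2r}\ll(1+|u|)^C,
\]
where $C$ and the implied constants depend only on $q$. The second estimate and Minkowski's inequality give $\EE_j|D_j'/F_y(t_j)|^{2r}\ll1$. The first, with \eqref{g bounds}, gives $\EE_j[D_j'/F_y(t_j)]=g(t_j)+O(\epsilon+1/L)$. This is $\gg1$ in modulus when $\epsilon$ is small, so Jensen's inequality gives a matching lower bound. By Lemma \ref{corr lem} we conclude that
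\[
\EE|D_j|^{2r}\asymp\EE|F_y(t_j)|^{2r}\asymp L^{r^2}Z_y(2t_j)^{r^2-r}.
\]
Here $D_j-D_j'$ is negligible because $\|F_y(t_j)\|_{2r}\geqs1$.

The function $Z_y$ changes by a bounded factor over a distance $O(1/L)$. Lemma \ref{Z lem}, with exponents $\pm(r^2-r)$, and Cauchy--Schwarz give $\int_1^TZ_y(2t)^{r^2-r}dt\asymp T$. Using the first part of that lemma on $[0,1]$, and $T\geqs\log L$, we obtain
\[
\sum_jZ_y(2t_j)^{r^2-r}\asymp L\int_0^TZ_y(2t)^{r^2-r}dt\asymp TL+L^{r^2-r}.
\]
Multiplying by $L^{r^2}(TL^2)^{-r}$ gives $\Theta_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rad thm}]
Put $\vartheta(r)=\max(r-1,2r-3)$, so that $\Theta_r\to0$ exactly when $T/L^{\vartheta(r)}\to\infty$. Take $A>\vartheta(q)$ as in Lemma \ref{short lem} with $k=\lfloor q\rfloor+1$. For $T>L^A$, that lemma and \eqref{clt} show that the $2q$th moment is asymptotically Gaussian, as required. So assume that $(\log L)^2\leqs T\leqs L^A$.

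The upper bound is Lemma \ref{trunc lem}. By Lemma \ref{lower lem} and Jensen's inequality,
\begin{equation}\label{dominated}
\sum_j\xi_j^q\ll\EE\big[|S|^{2q}/H^q\mid\mc F\big],
\end{equation}
and so $\EE|S|^{2q}\gg H^q\Theta_q$. If $\Theta_q<1$ then $T>L^{q-1}$, and \eqref{clt} gives $\EE|S|^{2q}\gg H^q$. This proves the first assertion.

Next suppose that $T/L^{\vartheta(q)}\to\infty$, so that $\Delta\sim T$ in Lemma \ref{trunc lem}. Fix $K$. Since $Y=Y_{g_K}\ll_K\nu([-2KT,2KT])$, the decomposition in Proposition \ref{mass prop} shows that $(Y/T)^q$ is uniformly integrable. For any event $\mc E$, Cauchy--Schwarz and Proposition \ref{weighted prop} with $W=Y^{-q}$ give
\[
\EE\big[|I_{g_K}|^{2q}\mathbf 1_{\mc E}\big]^2\leqs\EE\big[|I_{g_K}|^{4q}Y^{-q}\big]\,\EE\big[Y^q\mathbf 1_{\mc E}\big]\ll\EE[Y^q]\,\EE\big[Y^q\mathbf 1_{\mc E}\big].
\]
Hence $|I_{g_K}|^{2q}/T^q$ is uniformly integrable. As $K$ is arbitrary, Lemma \ref{trunc lem} shows that $|S|^{2q}/H^q$ is too, and convergence to the Gaussian moment follows from \eqref{clt}.

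Conversely, suppose that the moment converges to the Gaussian value along a sequence on which $T\ll L^{\vartheta(q)}$. By the first assertion $T\asymp L^{\vartheta(q)}$, so $\Theta_q\asymp1$ and \eqref{clt} applies. Convergence in distribution together with convergence of the moment implies that $|S|^{2q}/H^q$ is uniformly integrable. By \eqref{dominated}, so is $\sum_j\xi_j^q$. Now fix $1<r<q$. As $\vartheta(r)<\vartheta(q)$ we have $\Theta_r\to0$, and so $\sum_j\xi_j^q\leqs(\sum_j\xi_j^r)^{q/r}$ tends to $0$ in probability. Its mean must then tend to $0$, contradicting $\Theta_q\asymp1$.
\end{proof}

\end{document}
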